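\documentclass{elsart}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\vert#1\vert}
\def\Z{{\mathbb Z}}
\def\Ur{{\mathbb U}}
\def\Urm{{\mathbb U}_{\mathfrak m}}
\def\e{{\varepsilon}}
\def\Iso{{\mathrm{Iso}\,}}
\def\diam{{\mathrm{diam}\,}}

\begin{document}
\begin{frontmatter}

\title{Small subgroups of isometries of Urysohn--Kat\v etov spaces: a short proof of the Mbombo--Pestov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mbombo and Pestov (2010) proved that if $\Urm$ is the Urysohn--Kat\v etov space of uncountable weight $\mathfrak m$, then the subgroups of $\Iso(\Urm)$ that have density $<\mathfrak m$ and property $(OB)$ are functionally balanced. We give a short proof from the one-point extension property and the triangle inequality. It shows directly that these groups have small invariant neighbourhoods (SIN). One further observation removes the hypothesis $(OB)$: all subgroups of density $<\mathfrak m$ are metrizable and SIN. In particular, some compact abelian groups of weight $\aleph_1$ do not embed into $\Iso(\Urm)$, which answers a question of the same authors.
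\end{abstract}

\end{frontmatter}

\section{Introduction}

By a theorem of Uspenskij \cite{usp}, every Polish group embeds into the isometry group of the Urysohn space $\Ur$. Kat\v etov \cite{kat} constructed an analogue $\Urm$ of this space of any infinite weight $\mathfrak m$ such that
\begin{equation}
\label{eq:mn}
\sup\{{\mathfrak m}^{\mathfrak n}\colon {\mathfrak n}<{\mathfrak m}\}={\mathfrak m}.
\end{equation}
Mbombo and Pestov \cite{MP} discovered that Uspenskij's theorem does not carry over to uncountable $\mathfrak m$. Their main result says that a subgroup of $\Iso(\Urm)$ with density $<\mathfrak m$ and the bounded orbit property $(OB)$ must be functionally balanced. This excludes, for example, the infinite symmetric group $S_\infty$.

Their proof has several stages. A combinatorial argument with balls of graded radii reduces basic neighbourhoods of the identity to those defined by one point. The criterion of Protasov and Saryev \cite{PS} translates functional balance into a condition on arbitrary subsets of the group. That condition is reduced to uniformly discrete subsets, and is then verified for each of them with a suitable Kat\v etov function.

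Doucha \cite{doucha} later gave a more direct proof that $S_\infty$ does not embed into $\Iso(\Urm)$. He takes a sequence of isometries tending to the identity pointwise but not uniformly, moves the points witnessing this into a bounded set, thins them out by Ramsey's theorem, and finds one point which detects the remaining displacements. Since it works with sequences, this argument is suited to metrizable groups, whereas the theorem of \cite{MP} makes no such assumption.

In this note we derive the full theorem from a single inequality (Lemma \ref{l:point}). The idea is that a group element which preserves a set meeting each orbit at most once must fix that set pointwise. In $\Urm$ there is room to replace the points of a small set, one at a time, by points which are moved at least as far and whose orbits are well separated from each other. The distance function to the new set then detects all the displacements at once. No criterion for functional balance is needed, because the inequality gives the SIN property directly. (A recent preprint of Peng, Xie and Yang \cite{PXY} shows, by a much longer argument, that all functionally balanced groups are SIN. We do not use this.)

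Estimating displacements by realizing a Kat\v etov function on a union of orbits is the method of \cite{MP}. A function of the form ``a constant plus the distance to a set'' concludes the proof in \cite{doucha}, and markers chosen from distinct orbits are used in \cite[Section 2]{PXY}. Our contribution is the replacement step, which separates the orbits without discarding any points.

The proof of the Mbombo--Pestov theorem is complete at the end of Section \ref{s:main}. In Section \ref{s:unbounded} we show that the same inequality also characterizes all topological subgroups of $\Iso(\Urm)$ of density $<\mathfrak m$.

\section{The extension property of the space $\Urm$}

Throughout, $\mathfrak m$ is an uncountable cardinal satisfying (\ref{eq:mn}). A real function $f$ on a metric space is a {\em Kat\v etov function} if
\[\abs{f(p)-f(q)}\leq d(p,q)\leq f(p)+f(q)\]
for all $p,q$. We need only the following defining feature of $\Urm$, its {\em one-point extension property} \cite{kat}.

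\begin{quote}
$(E)$ If $A\subseteq\Urm$, $\abs A<\mathfrak m$, and $f$ is a Kat\v etov function on $A$, then some $z\in\Urm$ satisfies $d(z,p)=f(p)$ for all $p\in A$.
\end{quote}

For a non-empty bounded set $B$ and a number $r\geq\diam B$, the function
\begin{equation}
\label{eq:kat}
p\mapsto r+d(p,B)
\end{equation}
is Kat\v etov, since it is $1$-Lipschitz and $d(p,q)\leq d(p,B)+\diam B+d(q,B)$. The proof of the main theorem uses no other Kat\v etov functions.

\section{Displacements in small subgroups of $\Iso(\Urm)$}

We give $\Iso(\Urm)$ the topology of simple convergence. Its action on $\Urm$ is then continuous, and the sets
\[V[x;\e]=\{g\colon d(x,gx)<\e\},\qquad x\in\Urm,\quad 0<\e\leq 1,\]
form a subbasis of neighbourhoods of the identity. For any isometry $g$ and points $z,p$ we have $d(z,p)=d(gz,gp)$, so the triangle inequality gives
\begin{equation}
\label{eq:tri}
d(z,gz)\geq d(z,gp)-d(z,p).
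\end{equation}

All the work is done in the next lemma.

\begin{lemma}
\label{l:point}
Let $H$ be a subgroup of $\Iso(\Urm)$ and $X$ a non-empty bounded subset of $\Urm$, both of cardinality $<\mathfrak m$. There is $z\in\Urm$ such that
\[d(z,gz)\geq\min\{1,d(x,gx)\}\qquad\mbox{for all }g\in H,\ x\in X.\]
\end{lemma}

\begin{pf}
Well-order $X$. By recursion, choose for each $x\in X$ a point $x'$ with
\begin{equation}
\label{eq:prime}
d(x',p)=1+d(x,p)\qquad\mbox{for all }p\in Hx\cup\bigcup_{y<x}Hy'.
\end{equation}
This is possible by $(E)$, since the function has the form (\ref{eq:kat}) and the set has at most $\abs H\cdot\abs X<\mathfrak m$ elements.

Let $g\in H$ and $x\in X$. By (\ref{eq:tri}) and (\ref{eq:prime}),
\[d(x',gx')\geq d(x',gx)-d(x',x)=d(x,gx).\]
For every other $y\in X$ we have $d(y',gx')=d(x',g^{-1}y')\geq 1$, by (\ref{eq:prime}) applied to the later of $x$ and $y$. Hence the set $X'=\{x'\colon x\in X\}$ satisfies
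\[d(gx',X')\geq\min\{1,d(x,gx)\}.\]

The set $X'$ is bounded, because $d(x',x)=1$ for all $x$. So $(E)$ provides a point $z$ with $d(z,p)=\diam X'+d(p,X')$ for all $p\in HX'$. By (\ref{eq:tri}), for all $g\in H$ and $x\in X$,
\[d(z,gz)\geq d(z,gx')-d(z,x')=d(gx',X')\geq\min\{1,d(x,gx)\}.\]
\end{pf}

\section{Balance of groups of isometries with bounded orbits}
\label{s:main}

A topological group $G$ is {\em balanced}, or {\em SIN}, if for each neighbourhood $V$ of the identity there is another one, $W$, with $h^{-1}Wh\subseteq V$ for all $h\in G$. In that case $a^{-1}b\in W$ implies $ba^{-1}=a(a^{-1}b)a^{-1}\in V$, so right uniformly continuous functions on $G$ are left uniformly continuous. The group is {\em functionally balanced} if this last implication holds for bounded real functions. Thus SIN groups are functionally balanced.

{\em Property} $(OB)$ \cite{rosendal} means that whenever $G$ acts continuously by isometries on a metric space, the orbits are bounded.

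We can now prove the theorem of Mbombo and Pestov \cite[Theorem 5.1]{MP}.

\begin{theorem}
\label{th:main}
Suppose that $\mathfrak m$ is uncountable and satisfies (\ref{eq:mn}). If a topological subgroup $G$ of $\Iso(\Urm)$ has density $<\mathfrak m$ and property $(OB)$, then $G$ is SIN, and therefore functionally balanced.
\end{theorem}

\begin{pf}
As $\mathfrak m$ is uncountable, a dense subset of $G$ of cardinality $<\mathfrak m$ generates a dense subgroup $H$ of cardinality $<\mathfrak m$. Let $x\in\Urm$. The orbit $X=Hx$ is bounded by property $(OB)$ of $G$, so Lemma \ref{l:point} gives a point $z$ with
\[d(z,gz)\geq\min\{1,d(hx,ghx)\}=\min\{1,d(x,h^{-1}ghx)\}\]
for all $g,h\in H$. Both sides are continuous in $(g,h)$, so the inequality holds for all $g,h\in G$. Consequently, for $0<\e\leq 1$,
\[h^{-1}\bigl(V[z;\e]\cap G\bigr)h\subseteq V[x;\e]\cap G\qquad\mbox{for all }h\in G.\]
This is the SIN condition for subbasic neighbourhoods, and it passes to their finite intersections.
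\end{pf}

\section{Groups of isometries with unbounded orbits}
\label{s:unbounded}

Property $(OB)$ served only to make the set $X$ bounded. It can be dropped, because the displacements of an isometry, truncated at $1$, are already visible in any unit ball. The next lemma is a version of a step in Doucha's proof \cite{doucha}.

\begin{lemma}
\label{l:ball}
Let $g\in\Iso(\Urm)$ and $o,x\in\Urm$. There is $y\in\Urm$ with $d(o,y)\leq 1$ and $d(y,gy)\geq\min\{1,d(x,gx)\}$.
\end{lemma}

\begin{pf}
Replacing the pair $(g,x)$ by $(g^{-1},gx)$ does not change the assertion, so we may assume that $d(o,x)\leq d(o,gx)$. Put $r=d(o,gx)$ and $\e=\min\{1,d(x,gx)\}$. The function
\[f(p)=\max\{d(o,p),\ r+\e-d(gx,p)\}\]
is $1$-Lipschitz and dominates $d(o,-)$, hence is Kat\v etov. It satisfies $f(o)=\e$, $f(gx)=r+\e$ and $f(x)\leq r$. By $(E)$, choose $y$ with $d(y,-)=f$ on $\{o,x,gx\}$. Then $d(o,y)=\e\leq 1$, and (\ref{eq:tri}) gives $d(y,gy)\geq f(gx)-f(x)\geq\e$.
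\end{pf}

The topology of uniform convergence on $\Iso(\Urm)$ is finer than that of simple convergence, and is induced by the bi-invariant metric
\[\rho(g,h)=\sup_{x\in\Urm}\min\{1,d(gx,hx)\}.\]

\begin{theorem}
\label{th:uniform}
For every subgroup $G$ of $\Iso(\Urm)$ of density $<\mathfrak m$ there is a point $z\in\Urm$ such that
\[\rho(e,g)=\min\{1,d(z,gz)\}\qquad\mbox{for all }g\in G.\]
In particular, the topologies of simple and uniform convergence agree on $G$, and $G$ is metrizable and SIN.
\end{theorem}

\begin{pf}
Fix a dense subgroup $H$ of $G$ with $\abs H<\mathfrak m$, and a closed unit ball in $\Urm$. By Lemma \ref{l:ball}, for each $g\in H$ the supremum defining $\rho(e,g)$ can be taken over a non-empty countable subset $X_g$ of this ball. Lemma \ref{l:point}, applied to $X=\bigcup_{g\in H}X_g$, yields a point $z$ with $d(z,gz)\geq\rho(e,g)$ for all $g\in H$. In other words,
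\[d(z,gz)\geq\min\{1,d(x,gx)\}\qquad\mbox{for all }x\in\Urm,\ g\in H.\]
For each fixed $x$ this extends by continuity to all $g\in G$, which proves the formula. It follows that for $0<\e\leq 1$ the open $\rho$-ball of radius $\e$ about $e$ in $G$ equals $V[z;\e]\cap G$. So the two group topologies agree on $G$.
\end{pf}

Conversely, Mbombo and Pestov showed that $\Iso(\Urm)$ contains a copy of each metrizable SIN group whose weight is at most $\mathfrak m$ \cite[Theorem 6.1]{MP}. Weight and density coincide for metrizable spaces, so we obtain:

\begin{corollary}
\label{c:char}
A topological group of density $<\mathfrak m$ is isomorphic to a topological subgroup of $\Iso(\Urm)$ if and only if it is metrizable and SIN.
\end{corollary}

\section{Concluding remarks}

Section 6 of \cite{MP} asks whether all SIN groups of weight $\leq\mathfrak m$ embed into $\Iso(\Urm)$. The answer is negative for every uncountable $\mathfrak m$ satisfying (\ref{eq:mn}). The compact abelian group $(\Z/2\Z)^{\aleph_1}$ has weight $\aleph_1$ and is separable by the Hewitt--Marczewski--Pondiczery theorem (a product of at most continuum many separable spaces is separable). It is not metrizable, so Theorem \ref{th:uniform} excludes it.

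Condition (\ref{eq:mn}) entered Theorems \ref{th:main} and \ref{th:uniform} only through the existence of $\Urm$. Both proofs apply unchanged to any metric space with property $(E)$ for an uncountable cardinal $\mathfrak m$.

The bound on the density cannot be omitted from Theorem \ref{th:uniform}, since $\Iso(\Urm)$ has subgroups that are not SIN \cite[Section 6]{MP}. Corollary \ref{c:char} thus settles the problem, posed in \cite{MP}, of describing the topological subgroups of $\Iso(\Urm)$ in density $<\mathfrak m$, and leaves open the case of density exactly $\mathfrak m$.

\end{document}
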